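\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\SB}{\mathcal{B}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SH}{\mathcal{H}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\title[Shadowing Is Universal in Smooth Dynamics]{Shadowing Is Universal in
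Smooth Dynamics: Tracing Horseshoes and Manifold Realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The shadowing property is usually regarded as a sign of hyperbolicity. We show
that it places no restriction on the subsystems of a smooth diffeomorphism.
Every $C^\infty$ diffeomorphism $f$ of a closed $n$-manifold is the restriction,
to an invariant submanifold, of a $C^\infty$ diffeomorphism $F$ with the
shadowing property. The ambient space can be any closed manifold of dimension
at least $24n+34$, and $F$ is a $C^\infty$ limit of structurally stable
diffeomorphisms. The chain classes of $f$ remain chain classes of $F$, and every
ergodic measure of $f$, hyperbolic or not, is approximated together with its
entropy on horseshoes of $F$. We also realize any chain recurrent smooth system
as the entire set of chain recurrent shadowable points of a diffeomorphism of a
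sphere. The main tool is a variational construction of horseshoes that trace all
pseudo-orbits of an arbitrary diffeomorphism.
\end{abstract}

\maketitle

\section{Introduction}

A dynamical system has the shadowing property if its sufficiently accurate
pseudo-orbits are uniformly close to true orbits. Structurally stable
diffeomorphisms have this property \cite{Rob}, and much of the smooth theory
consists of partial converses. Shadowing implies structural stability when it is
$C^1$-robust \cite{Sak} or Lipschitz \cite{PT}. It fails on open sets of
nonhyperbolic diffeomorphisms \cite{BDT}. Abdenur and D\'iaz \cite{AD}
conjectured that a $C^1$-generic diffeomorphism with shadowing is hyperbolic, and
proved this for tame systems. The recent announcements \cite{Shi,YY} on the
density conjectures of Smale and Palis point in the same direction. All these
statements need robustness, genericity or a quantitative estimate. Much less is
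known about what shadowing alone imposes on a smooth system.

Morales \cite{Mo} localized the notion by introducing shadowable points. Oprocha
and Rego \cite{OR} showed that for homeomorphisms this local property is very
flexible. They built, densely on manifolds, chain classes which consist of
shadowable points but have no shadowing of their own. They also realized every
Cantor system as the set of shadowable points of a system on an abstract
compactum. Their methods are topological, and they ask for smooth realizations
and for the dynamics that the set of shadowable points can carry on a manifold
\cite[Problems 3 and 5]{OR}. The closest smooth result known to us is due to
Koropecki and Pujals \cite{KP}, who constructed a $C^\infty$ surface
diffeomorphism with shadowing that has an aperiodic transitive class. These works
lead to the following question: \textit{which dynamics can occur inside a smooth
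system with local, or even global, shadowing?}

Our main theorem shows that all smooth dynamics can. Throughout, \emph{smooth}
means $C^\infty$.

\begin{mainthm}\label{mainA}
Let $f$ be a smooth diffeomorphism of a closed $n$-manifold $N$, and let
$K\subset N$ be a nonempty compact invariant set, for instance $K=N$. Let $M$ be
a closed connected manifold with $\dim M\ge 24n+34$. There are a smooth embedding
$\iota\colon N\to M$ and a smooth diffeomorphism $F$ of $M$ such that:
\begin{enumerate}
\item $F\circ\iota=\iota\circ f$ on $K$;
\item $F$ has the shadowing property;
\item the chain classes of $F$ that meet $\iota(K)$ are the images of the chain
classes of $f|_K$, and all other chain classes of $F$ are hyperbolic;
\item $F$ is a $C^\infty$ limit of structurally stable diffeomorphisms which
coincide with $F$ outside arbitrarily small neighborhoods of $\iota(K)$.
\end{enumerate}
\end{mainthm}

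No assumption is made on $f$. It may have robust heterodimensional cycles, robust
homoclinic tangencies or invariant tori, or be minimal with positive entropy.
Thus no smooth subsystem is by itself an obstruction to shadowing.
Theorem~\ref{mainA} also characterizes the chain classes of smooth
diffeomorphisms with shadowing (Corollary~\ref{cor:classes}). By \cite{Sak,PT},
the shadowing in the theorem cannot in general be robust or Lipschitz.

The orbits that trace the pseudo-orbits of $f$ lie in horseshoes accumulating on
$\iota(K)$. Their existence is our second result. Let $f$ now be a smooth
diffeomorphism of $\R^m$ equal to the identity outside a compact set. On
$\R^{4m+2}=\R^m\times\R^m\times\R^2\times\R^{2m}$ define
\begin{equation}\label{eq:lift}
 g(x,p,y,z)=(f(x)+p',\,p',\,y,\,z),\qquad p'=(Df(x)^{\top})^{-1}p .
\end{equation}
We identify $\R^m$ with $\R^m\times\{0\}$, on which $g$ equals $f$. By a
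\emph{horseshoe} we mean a hyperbolic set conjugate to a shift of finite type,
not necessarily transitive.

\begin{mainthm}\label{mainB}
Let $K\subset\R^m$ be a nonempty compact $f$-invariant set. For every $k\ge1$ and
$\eps\in(0,1)$ there are $\delta>0$ and a compactly supported smooth map
$E\colon\R^{4m+2}\to\R^{4m+2}$ with $\|E\|_{C^k}<\eps$ such that the following
holds. The diffeomorphism $G=(\id+E)\circ g$ has a horseshoe $\Lambda$ in the
$\eps$-neighborhood of $K$, and every two-sided $\delta$-pseudo-orbit of $f|_K$
is $\eps$-traced by a $G$-orbit in $\Lambda$.
\end{mainthm}

The extension $g$ does not depend on $k$ or $\eps$, and one horseshoe traces all
pseudo-orbits at once. Katok's theorem \cite{Ka} approximates hyperbolic measures
by horseshoes. For the map $F$ of Theorem~\ref{mainA}, every ergodic measure of
$f|_K$ is approximated, with its entropy, by measures on horseshoes
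(Corollary~\ref{cor:measures}).

The proof of Theorem~\ref{mainB} is variational. Orbits of $g$ correspond to
critical sequences of the action $\sum_j\frac12|x_{j+1}-f(x_j)|^2$. This is a
discrete form of Ma\~n\'e's Lagrangian \cite{Ma92}, and related functionals are
used in least squares shadowing \cite{WHB}. As in the work of Aubry, MacKay and
Baesens \cite{AMB}, hyperbolicity follows from a lower bound for the Hessian of
the action. The difficulty is to obtain such a bound near every orbit of $f$,
with no information on $Df$, by a perturbation that is small in $C^k$. We add a
random linear term to the action on time intervals of length $T$. A convexity
argument bounds the Hessian of the minimizer with a loss that is only linear in
$T$, and a list of $O(T)$ linear terms then serves all orbit segments. Such a
short list can be stored in an auxiliary horseshoe arbitrarily close to the
identity.

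To deduce Theorem~\ref{mainA}, we place a sequence of these horseshoes in a plug,
in the spirit of Wilson \cite{Wi}, between a source and a sink. The idea of
tracing by invariant layers that accumulate on the prescribed system is taken
from \cite{KP,OR}. Here the layers must also trace the pseudo-orbits that enter
and leave a neighborhood of that system. A small change in the layers destroys
shadowing on all the other recurrence and gives a purely local statement.

\begin{mainthm}\label{mainC}
Let $f$, $N$ and $K$ be as in Theorem~\ref{mainA}, with $f|_K$ chain recurrent.
For every $D\ge24n+35$ there are a smooth embedding $\iota\colon N\to\mathbb S^D$
and a smooth diffeomorphism $F$ of $\mathbb S^D$ such that
$F\circ\iota=\iota\circ f$ on $K$ and
\[
 \Sh(F)\cap\CR(F)=\iota(K).
\]
Apart from one sink and one source, no chain class of $F$ outside $\iota(K)$ has
the intrinsic shadowing property.
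\end{mainthm}

Here $\Sh(F)$ and $\CR(F)$ are the sets of shadowable and of chain recurrent
points. If $f|_K$ is transitive and has no shadowing, Theorem~\ref{mainC} gives a
smooth map with the three properties of \cite[Theorem A]{OR}, with arbitrary
dynamics on the distinguished class. We do not obtain the density asserted there
for homeomorphisms, and all our realizations need additional dimensions.

The paper is organized as follows. Section~\ref{sec:prel} collects the classical
results that we use. Part~I proves Theorem~\ref{mainB}. Part~II establishes a
realization criterion, deduces Theorems~\ref{mainA} and~\ref{mainC}, and derives
the consequences for chain classes and invariant measures. It uses only the
statement of Theorem~\ref{mainB}, and the two parts have independent notation.

\section{Preliminaries}\label{sec:prel}

\subsection{Pseudo-Orbits and Shadowing}

Let $F$ be a homeomorphism of a metric space. A sequence $(w_j)$ is a
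\emph{$\delta$-pseudo-orbit} if $d(F(w_j),w_{j+1})\le\delta$ for all $j$. It is
two-sided unless stated otherwise. It is \emph{$\eps$-traced} by the orbit of $w$
if $d(F^j(w),w_j)\le\eps$ for all $j$. The map has the \emph{shadowing property}
if for every $\eps>0$ there is $\delta>0$ such that all $\delta$-pseudo-orbits are
$\eps$-traced. A point is \emph{shadowable} if the same holds for the
pseudo-orbits that pass through it at time $0$. An invariant set has
\emph{intrinsic shadowing} if the restricted map has the shadowing property.

A point is \emph{chain recurrent} if it lies on a periodic $\delta$-pseudo-orbit
for every $\delta>0$. Two points are in the same \emph{chain class} if they lie on
a common one for every $\delta>0$. On a compact space, the restriction of $F$ to a
chain class is chain transitive \cite{Co}. We write $B(K,r)$ for the open
$r$-neighborhood of $K$.

\begin{lemma}\label{lem:sink}
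Let $\Sigma$ be a compact subset of the basin of a hyperbolic sink of a
diffeomorphism of a closed manifold. For every $\eps>0$ there is $\varrho>0$ such
that every forward $\varrho$-pseudo-orbit starting within $\varrho$ of a point
$q\in\Sigma$ is $\eps$-traced by the forward orbit of $q$.
\end{lemma}

\begin{proof}
Take an open neighborhood of the sink, of diameter less than $\eps$, which
contains the image of its closure. It traps sufficiently accurate pseudo-orbits,
and it contains some iterate of $\Sigma$. Up to that iterate, use uniform
continuity.
\end{proof}

\subsection{Hyperbolic Sets and Structural Stability}

\begin{theorem}[{\cite{Mat}, \cite[Theorem 7.6.5]{He}}]\label{thm:mather}
A compact invariant set $\Lambda$ of a diffeomorphism $G$ of $\R^d$ is hyperbolic
if and only if, for all orbits $(w_j)$ in $\Lambda$, the operators
$(\zeta_j)\mapsto(\zeta_{j+1}-DG(w_j)\zeta_j)$ are invertible on
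$\ell^\infty(\Z,\R^d)$, with uniformly bounded inverses.
\end{theorem}

Every horseshoe $\Lambda$ is locally maximal. Indeed, an orbit that stays near
$\Lambda$ is close to a pseudo-orbit in $\Lambda$. The latter is traced inside
$\Lambda$, since shifts of finite type have shadowing. The two orbits coincide by
expansivity near a hyperbolic set.

\begin{theorem}[\cite{Ma77,Rob}]\label{thm:mane}
Let $F$ be a diffeomorphism of a closed manifold $M$, and let $B^\pm(w)$ be the
space of vectors $\zeta\in T_wM$ with $|DF^k\zeta|\to0$ as $k\to\pm\infty$. If
\begin{equation}\label{eq:mane}
 T_wM=B^+(w)+B^-(w)
\end{equation}
for every $w\in M$, then $F$ satisfies Axiom~A and strong transversality. In
particular, $F$ is structurally stable, $\CR(F)$ is hyperbolic, and $F$ has the
shadowing property.
\end{theorem}

\section{Part I: Horseshoes tracing arbitrary dynamics}\label{sec:partI}

This part proves Theorem~\ref{mainB}. The perturbed map will be a skew product.
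The variable $y$ moves in a horseshoe and carries instructions, and the variable
$z$ converts some of them into real numbers. Together they select a
time-dependent potential which acts on $(x,p)$.

\subsection{Two estimates for Hessians}

The first lemma is the source of hyperbolicity. It is related to Jensen's lemma
\cite[Appendix]{CIL}, and it plays the role that Wegner's estimate \cite{We}
plays for random operators.

\begin{lemma}\label{lem:wegner}
Let $\Pi\subset\R^D$ be a closed cube of side at most $1$ with edges parallel to
the axes. Let $S\colon\R^D\to\R$ be smooth and let $t>0$. Suppose that for every
$\xi\in[0,1]^D$, all minimizers of $S(x)-t\langle\xi,x\rangle$ on $\Pi$ are
interior points. Then for a set of $\xi\in[0,1]^D$ of measure at least $1/2$
there is a minimizer $x$ with $D^2S(x)\ge\frac{t}{2D}I$.
\end{lemma}

\begin{proof}
The function $S^*(\xi)=\max_{x\in\Pi}(t\langle\xi,x\rangle-S(x))$ is convex. By
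Alexandrov's theorem it has a second order expansion at almost every point. At
such a point the maximizer $x$ is unique and $\nabla S^*(\xi)=tx$. Along a line in
the $i$-th direction, $\partial_iS^*$ is monotone and takes values in an interval
of length $t$. Hence $\int_{[0,1]^D}\tr D^2S^*\le Dt$, and so
$0\le D^2S^*\le2DtI$ on a set of measure at least $1/2$.

Let $\xi$ be in this set. For small $h$ and $\eta$ we have
\begin{align*}
 S(x+h)&\ge t\langle\xi+\eta,x+h\rangle-S^*(\xi+\eta)\\
 &\ge S(x)+t\langle\xi,h\rangle+t\langle\eta,h\rangle-Dt|\eta|^2-o(|\eta|^2).
\end{align*}
With $\eta=h/(2D)$ the quadratic terms equal $t|h|^2/(4D)$. Since
$\nabla S(x)=t\xi$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:banded}
Let $\SH$ be a symmetric block tridiagonal operator on $\ell^2(\Z,\R^m)$ with
$\gamma I\le\SH\le CI$, where $\gamma>0$. Then $\SH$ is invertible on
$\ell^\infty(\Z,\R^m)$, and its inverse there has norm at most $2(C/\gamma)^2$.
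\end{lemma}

\begin{proof}
Each block row of $(I-\SH/C)^j$ has at most $2j+1$ nonzero blocks, all of norm at
most $(1-\gamma/C)^j$. Thus the Neumann series $C^{-1}\sum_{j\ge0}(I-\SH/C)^j$
converges on $\ell^\infty$ and has norm at most $2C/\gamma^2$. This gives the
stated bound when $C\ge1$, which is the only case we use and which we assume.
\end{proof}

\subsection{The driving system}

Fix $k$ and $\eps$. It is enough to construct a map $G$ with the required
horseshoe which is as close as we wish to $g$, in $C^k$, on a fixed large ball.
Then $E$ is obtained by multiplying $G\circ g^{-1}-\id$ by a fixed cutoff function
equal to $1$ on $B(K,1)$. Fix $\rho>0$ with $10\sqrt m\,\rho<\eps$.

\emph{Letters.} Choose a smooth diffeomorphism $h$ of $\R^2$, supported in the
disc of radius $\rho$ and as $C^k$-close to the identity as we wish, which has a
fixed saddle with a transverse homoclinic point. One obtains it by perturbing the
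small time map of a flow with a homoclinic loop. By Smale's homoclinic theorem
\cite{Sm65}, for some $n_0$ it has a hyperbolic set conjugate to the shift on the
binary sequences whose ones are at least $n_0$ apart.

Consider the $2^t$ words $110\,b_10\,b_20\cdots b_t0$ with $b_i\in\{0,1\}$, and
insert $n_0-1$ zeros after each digit. The new words have length $q=n_0(2t+3)$.
Their concatenations can be parsed in only one way, because $11$ marks the
beginning of a word. Fix $t$ with $2^t\ge3\cdot4^m(mq+1)$. Keep $3\cdot4^m(mq+1)$
of the words and identify them with the \emph{letters}
\[
 (\alpha,\sigma,\mu)\in\{0,\dots,mq\}\times\{-1,1\}^{2m}\times\{0,1,\#\}.
\]
We obtain a hyperbolic set $\Gamma$ of $h$. A point $y\in\Gamma$ corresponds to
an arbitrary two-sided sequence of letters, with one \emph{current} letter, and a
\emph{phase} in $\{0,\dots,q-1\}$. Each letter stays current for $q$ iterates.

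\begin{lemma}\label{lem:read}
There is $A\ge1$ with the following property. Let $R\ge1$, and let a function
$\Gamma\to[-1,1]$ depend only on the phase and on the letters at distance at most
$R$ from the current one. Then it has a smooth extension to $\R^2$ of $C^k$ norm
at most $e^{AR}$.
\end{lemma}

\begin{proof}
Points with different phases or current letters are at least some $c>0$ apart.
Hence distinct level sets of the function are at least $\Delta=cL^{-qR}$ apart,
where $L\ge1$ is a Lipschitz constant for $h^{\pm1}$. Extend the function by the
same constants to the $\Delta/3$-neighborhoods of these sets, and by zero
elsewhere. Then mollify at scale $\Delta/6$.
\end{proof}

\emph{Walls.} Let $W\colon\R\to[0,1]$ be smooth and $\rho$-periodic, with
$W(0)=1$ and $W=0$ at distance at least $\rho/(3mq+3)$ from $\rho\Z$. For
$0\le\alpha\le mq$ and $x=(x^1,\dots,x^m)$ put
\[
 V_\alpha(x)=1-\prod_{i=1}^m\Bigl(1-W\bigl(x^i-\tfrac{\alpha\rho}{mq+1}\bigr)\Bigr).
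\]
Then $V_\alpha\ge0$, and $V_\alpha=1$ on the boundaries of the cubes of a grid of
side $\rho$. For any $q$ points of $\R^m$, some $V_\alpha$ vanishes at all of
them, since each of their $mq$ coordinates excludes at most one $\alpha$.

\emph{Numbers.} Extend the component $\sigma$ of the current letter to a smooth
function $\sigma(y)$. Fix $\lambda<1$ with $\lambda^q\ge1/2$, so close to $1$ that
\begin{equation}\label{eq:driver}
 (y,z)\longmapsto\bigl(h(y),\ \lambda z+(1-\lambda)\rho\,\sigma(y)\bigr)
\end{equation}
is as close to the identity as required. Over each orbit in $\Gamma$ there is a
unique bounded sequence $(z_j)$. It lies in $[-\rho,\rho]^{2m}$ and depends
continuously on the orbit. One letter acts on each coordinate of $z$ by one of the
maps $z\mapsto\lambda^qz\pm(1-\lambda^q)\rho$, and the two images of
$[-\rho,\rho]$ cover $[-\rho,\rho]$. This gives the following property.

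\begin{enumerate}[label=\textup{(Z)}]
\item\label{Z} For every $\bar z\in[-\rho,\rho]^{2m}$ and $l\ge1$, the components
$\sigma$ of $l$ consecutive letters can be chosen so that, after these letters,
each coordinate of $z$ is within $2\rho\lambda^{ql}$ of that of $\bar z$, whatever
the earlier letters were.
\end{enumerate}

\subsection{A finite family of blocks}

The last parameter is a large integer $R$. Put
\[
 T=qR^2,\qquad \kappa=e^{-4AR}.
\]
In the rest of Part~I, $C$ denotes constants, at least $1$, that do not depend on
$R$. As $R\to\infty$, $\kappa$ is smaller than any power of $1/T$, and
$\lambda^T$ is smaller than any power of $\kappa$.

A \emph{wall word} is a sequence $(\alpha_j)_{0\le j<T}$ in $\{0,\dots,mq\}$ that
is constant on each interval $lq\le j<(l+1)q$. Given a wall word and $a\in K$,
define for $x=(x_0,\dots,x_T)\in(\R^m)^{T+1}$
\begin{multline}\label{eq:action}
 S(x)=\frac12\sum_{j=1}^{T}|x_j-f(x_{j-1})|^2
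 +\kappa^4\sum_{j=1}^{T-1}V_{\alpha_j}(x_j)\\
 +\frac\kappa2\bigl(|x_0-a|^2+|x_T-f^T(a)|^2\bigr).
\end{multline}

\begin{lemma}\label{lem:blocks}
For large $R$ there are vectors $\xi^1,\dots,\xi^J\in[0,1]^{m(T+1)}$, with
$J\le CT$, and a finite set $\SB$ of \emph{blocks}. Each block consists of a point
$a\in K$, a wall word, an index $i\le J$ and a sequence $x=(x_0,\dots,x_T)$, and
the following hold.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B1} $\nabla S(x)=\kappa^5\xi^i$ and $D^2S(x)\ge\kappa^6I$.
\item\label{B2} $|x_j-f(x_{j-1})|\le\kappa$ and $d(x_j,K)\le\sqrt m\,\rho$ for all
$j$.
\item\label{B3} For every $w\in K$ there is a block with
$|x_j-f^j(w)|\le\sqrt m\,\rho+2\kappa$ for all $j$, and
$|x_j-f^j(w)|\le3\kappa$ for $j=0,T$.
\item\label{B4} Distinct blocks satisfy $\max_j|x_j-x'_j|>\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f$ is Lipschitz, there is $\SA\subset K$ with $\#\SA\le e^{CT}$ such that
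each orbit in $K$ stays $\kappa$-close, at times $0,\dots,T$, to the orbit of some
$a\in\SA$. For each $a\in\SA$ choose a wall word with $V_{\alpha_j}(f^j(a))=0$ for
all $j$. For $0<j<T$ let $\Pi_j$ be the closed cube of the grid of $V_{\alpha_j}$
that contains $f^j(a)$. For $j=0,T$ let $\Pi_j$ be the cube of side $\rho$
centered at $f^j(a)$. Put $\Pi=\prod_j\Pi_j$ and $D=m(T+1)$.

All terms of $S$ are nonnegative, and they vanish on the orbit of $a$. Thus for
$\xi\in[0,1]^D$ and large $R$, a minimizer of $S-\kappa^5\langle\xi,\cdot\rangle$
on $\Pi$ satisfies
\begin{equation}\label{eq:small}
 S(x)\le D\kappa^5<\kappa^4/2 .
\end{equation}
On $\partial\Pi$ we have $S\ge\min\{\kappa^4,\kappa\rho^2/8\}=\kappa^4$, so
minimizers are interior. By Lemma~\ref{lem:wegner}, with probability at least
$1/2$ a random $\xi$ has a minimizer with
$D^2S(x)\ge\frac{\kappa^5}{2D}I\ge\kappa^6I$.

Choose $J=\lfloor\log_2\#\SA\rfloor+1$ vectors independently. The probability
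that all of them fail for some $a\in\SA$ is at most $2^{-J}\#\SA<1$. So there is a
list which provides a block satisfying \ref{B1} for each $a\in\SA$. By
\eqref{eq:small}, this block satisfies \ref{B2}, and its endpoints are
$\kappa$-close to $a$ and $f^T(a)$. Let $\SB$ be a maximal subfamily satisfying
\ref{B4}. Every discarded block is $\kappa$-close to a retained one, which gives
\ref{B3}.
\end{proof}

\subsection{The perturbation}

We write a block as a string of $R^2$ letters. Their components $\alpha$ spell the
wall word. Their components $\sigma$ are left free for now. To define the
components $\mu$, split the string into $R$ groups of $R$ letters. In each group
write $\#$, followed by $R-1$ binary digits which encode the number of the group
and the index $i$ of the block. This is possible for large $R$, since
$RJ\le CR^3\le2^{R-1}$.

Suppose that $y\in\Gamma$ corresponds to a concatenation of such strings. The
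phase and the letters at distance at most $R$ from the current one determine the
time $j\in\{0,\dots,T-1\}$ within the current block, the wall $\alpha_j$ and the
index $i$. By Lemma~\ref{lem:read} there are smooth functions $\chi,\chi_\alpha$
and $\xi\colon\R^2\to\R^m$, with components of $C^k$ norm at most $e^{AR}$, which
take the following values at such points.
\begin{itemize}
\item If $j=0$, then $\chi=1$, all $\chi_\alpha$ vanish, and $\xi=0$.
\item If $j\ne0$, then $\chi=0$, $\chi_{\alpha_j}=1$, the other $\chi_\alpha$
vanish, and $\xi$ is the $j$-th entry $\xi^i_j\in\R^m$ of $\xi^i$.
\end{itemize}
Write $z=(z',z'')\in\R^m\times\R^m$ and put
\begin{align*}
 c_{y,z}&=\sqrt\kappa\,\chi(y)z',\\
 U_{y,z}(X)&=\chi(y)\bigl(\kappa|X|^2+\sqrt\kappa\langle z'',X\rangle\bigr)
 +\kappa^4\sum_\alpha\chi_\alpha(y)V_\alpha(X)-\kappa^5\langle\xi(y),X\rangle .
\end{align*}
Let $G$ act on $(y,z)$ by \eqref{eq:driver}, and send $(x,p)$ to $(f(X)+p',p')$,
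where
\[
 X=x+c_{y,z},\qquad p'=(Df(X)^{\top})^{-1}\bigl(p+\nabla U_{y,z}(X)\bigr).
\]
Since $\sqrt\kappa\,e^{AR}\to0$, this map is as $C^k$-close to $g$ as required
when $R$ is large.

Fix an orbit $(y_j,z_j)$ of \eqref{eq:driver}, and write $c_j$ and $U_j$ for the
corresponding data. Orbits of $G$ over it correspond, through $x_j=X_j-c_j$, to
solutions of $\SE(X)=0$, where
\begin{equation}\label{eq:EL}
\begin{split}
 \SE(X)_j&=p_j-Df(X_j)^{\top}p_{j+1}+\nabla U_j(X_j),\\
 p_j&=X_j-c_j-f(X_{j-1}).
\end{split}
\end{equation}
The map $\SE$ is the gradient of the formal sum
$\sum_j\bigl(\frac12|p_j|^2+U_j(X_j)\bigr)$.

\subsection{Gluing the blocks}

\begin{proof}[Proof of Theorem~\ref{mainB}]
Consider two-sided sequences of blocks, and write $x^n$ for the sequence of points
of the $n$-th block. Call a sequence of blocks \emph{admissible} if
$|x^n_0-x^{n-1}_T|\le7\kappa$ for all $n$. Admissible sequences form a shift of
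finite type. Fix one of them.

\textbf{Step 1:} \emph{an approximate solution.}
Put $\bar X_{nT+j}=x^n_j$ for $0\le j<T$, and
$\bar p_{nT+j}=x^n_j-f(x^n_{j-1})$ for $1\le j\le T$. Define
$\bar z_n=(\bar z_n',\bar z_n'')$ by
\[
 \sqrt\kappa\,\bar z'_n=x^n_0-x^{n-1}_T,\qquad
 \sqrt\kappa\,\bar z''_n=Df(x^n_0)^{\top}\bar p_{nT+1}-\bar p_{nT}-2\kappa x^n_0 .
\]
By \ref{B2}, $|\bar z_n|\le C\sqrt\kappa\le\rho$. Let $(y_j)$ be the orbit whose
letters spell the given blocks, with the $n$-th block starting at time $nT$. By
\ref{Z} we can choose the free components $\sigma$ in block $n-1$, as a function
of blocks $n-1$ and $n$, so that
\begin{equation}\label{eq:zerror}
 |z_{nT}-\bar z_n|\le C\lambda^T .
\end{equation}

Let $\bar\SE$ be the map \eqref{eq:EL} with each $z_{nT}$ replaced by $\bar z_n$.
For this map, the choice of $\bar z'_n$ gives $p_j=\bar p_j$ at $X=\bar X$. Then
$\bar\SE(\bar X)=0$. At the multiples of $T$ this is the definition of
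$\bar z_n''$, and at the other times it is the first part of \ref{B1}.

Let $\SH=D\bar\SE(\bar X)$. The Hessian of $\frac12|p_j|^2$ is the form
\[
 |\zeta_j-Df(X_{j-1})\zeta_{j-1}|^2
 -\langle p_j,D^2f(X_{j-1})[\zeta_{j-1},\zeta_{j-1}]\rangle,
\]
which depends only on $X_{j-1}$ and $p_j$. The Hessian of $U_{nT}$ is $2\kappa I$.
This is the sum of the Hessians of the two endpoint terms in \eqref{eq:action}
which meet at time $nT$. Let $S_n$ be the action of block $n$, and put
$\zeta^n=(\zeta_{nT},\dots,\zeta_{nT+T})$. By \ref{B1},
\[
 \langle\SH\zeta,\zeta\rangle=\sum_nD^2S_n(x^n)[\zeta^n,\zeta^n]
 \ge\kappa^6\|\zeta\|_{\ell^2}^2 .
\]
Also $\SH\le CI$. Lemma~\ref{lem:banded} gives
$\|\SH^{-1}\|_{\ell^\infty}\le\kappa^{-13}$ for large $R$.

\textbf{Step 2:} \emph{an exact solution.}
All norms in this step are those of $\ell^\infty$. By \eqref{eq:zerror},
$\|\SE(\bar X)\|\le C\lambda^T\le\kappa^{28}$. On the ball
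$\|X-\bar X\|\le\kappa^{14}$ we have
\[
 \|D\SE(X)-\SH\|\le C(\kappa^{14}+\lambda^T)\le\kappa^{13}/2 .
\]
Hence $X\mapsto X-\SH^{-1}\SE(X)$ is a contraction of this ball into itself. So
$\SE$ has a unique zero $X$ in the ball, and
\begin{equation}\label{eq:inverse}
 \|D\SE(X)^{-1}\|\le2\kappa^{-13}.
\end{equation}
This associates a $G$-orbit with each admissible sequence. Let $\Lambda$ be the
union of these orbits. By \ref{B2} and the choice of $\rho$, it lies in
$B(K,\eps)$.

\textbf{Step 3:} \emph{the coding.}
The points $(y_j,z_j)$ and $\bar X_j$ depend continuously on the admissible
sequence. A pointwise limit of solutions is a solution, so uniqueness in Step~2
shows that $X_j$ also depends continuously on it. Conversely, from a point of
$\Lambda$ we read off the times at which blocks begin. Its orbit then determines
$x^n_j$ for $j<T$ through $X_{nT+j}$, and $x^n_T$ through $X_{nT+T}-c_{nT+T}$, with
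errors less than $\kappa/2$. By \ref{B4} it determines the blocks. Thus $\Lambda$
is compact and is conjugate to the tower of height $T$ over the admissible
sequences. This tower is a shift of finite type.

\textbf{Step 4:} \emph{hyperbolicity.}
We apply Theorem~\ref{thm:mather}. The operator in that theorem is block
triangular with respect to the variables $y$, $z$ and $(x,p)$, so it suffices to
invert its three diagonal blocks uniformly. The first is invertible because
$\Gamma$ is hyperbolic, and the second because $\lambda<1$. For the third, write
$(\zeta_j,\eta_j)$ for the variation of $(x_j,p_j)$. After an invertible linear
change of the right-hand sides, bounded together with its inverse, the
inhomogeneous equations read
\begin{align*}
 \zeta_{j+1}-Df(X_j)\zeta_j-\eta_{j+1}&=a_j,\\
 \eta_j-Df(X_j)^{\top}\eta_{j+1}
 +\bigl(D^2U_j(X_j)-\langle p_{j+1},D^2f(X_j)\rangle\bigr)\zeta_j&=b_j .
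\end{align*}
The first equation determines $\eta$ from $\zeta$. The second then becomes
\[
 (D\SE(X)\zeta)_j=b_j+a_{j-1}-Df(X_j)^{\top}a_j .
\]
By \eqref{eq:inverse} there is a unique bounded solution, with a uniform bound.
So $\Lambda$ is a horseshoe.

\textbf{Step 5:} \emph{tracing.}
Choose $\delta$ so small that every $\delta$-pseudo-orbit $(w_j)$ in $K$ satisfies
$|w_{nT+j}-f^j(w_{nT})|\le\kappa$ for $0\le j\le T$. Let the $n$-th block be the
one given by \ref{B3} for $w_{nT}$. Then $|x^n_0-w_{nT}|\le3\kappa$ and
$|x^{n-1}_T-w_{nT}|\le4\kappa$, so the sequence is admissible. Its orbit satisfies
\[
 |x_j-w_j|\le\sqrt m\,\rho+C\kappa,\quad |p_j|\le C\kappa,\quad
 |y_j|\le\rho,\quad |z_j|\le\sqrt{2m}\,\rho .
\]
Hence it $\eps$-traces $(w_j)$.
\end{proof}

\section{Part II: Realization on manifolds and its consequences}\label{sec:partII}

The maps $G$ of Part~I are not controlled away from their horseshoes. We now add a
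drift which carries every other orbit to a sink, and we combine a sequence of such
maps into one diffeomorphism.

\subsection{A realization criterion}

\begin{definition}
Let $g$ be an orientation preserving smooth diffeomorphism of $\R^d$, and let $K$
be a nonempty compact invariant set. We call $(g,K)$ \emph{horseshoe-traceable} if
the conclusion of Theorem~\ref{mainB} holds for all $k$ and $\eps$, with $\R^d$ in
place of $\R^{4m+2}$ and $g|_K$ in place of $f|_K$.
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $(g,K)$ be horseshoe-traceable in $\R^d$, and let $M$ be a closed connected
manifold with $\dim M\ge3d+4$. There are a smooth embedding
$\iota\colon\R^d\to M$ and a smooth diffeomorphism $F$ of $M$ which satisfy
\textup{(1)--(4)} of Theorem~\ref{mainA}, with $g$ in place of $f$. Moreover, for
every $\eps>0$ there is a horseshoe of $F$ whose orbits $\eps$-trace all orbits in
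$\iota(K)$.
\end{theorem}

The proof occupies the next four subsections. The map $g$ is smoothly isotopic to
the identity. After cutting off the isotopy away from $B(K,1)$, we may assume that
$g=g_1$ for a compactly supported smooth isotopy $(g_t)$ with $g_0=\id$.

\subsection{The plug}

Let $Z$ be a Morse--Smale gradient field on $M$ \cite{Sm61}. The basins of its
sinks have open and dense union, and so do those of its sources. Hence some orbit
runs from a source $p_-$ to a sink $p_+$. Take a small open disc around this orbit
in a level set of the Morse function. The orbits through the disc fill an open set
$\Omega$ with coordinates
\[
 (u,v,s)\in\R^d\times\R^\ell\times\R,\qquad \ell\ge2d+3,\qquad Z=\partial_s .
\]
Points converge to $p_\pm$ as $s\to\pm\infty$, uniformly for $(u,v)$ in compact
sets. Put $\iota(u)=(u,0,0)$ and $\SC=\iota(K)$. We use a Riemannian metric which
is Euclidean near $\SC$. If a smooth function $\psi$ equals $1$ outside a compact
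subset of $\Omega$, let $\Phi_\psi$ be the time-one map of $\psi Z$.

Choose a smooth $\theta\ge0$ on $\R^d$ with zero set $K$, all of whose derivatives
vanish on $K$. Choose a smooth $\psi_*(u,s)\in[0,1]$ with zero set $K\times\{0\}$,
equal to $s^2+\theta(u)$ near this set and to $1$ outside a compact set. Put
$r_n=4^{-n}r_0$ and
\[
 O_n=\{(u,s): d(u,K)<r_n,\ |s|<r_n\}.
\]
We take $r_0<1/4$ so small that $\psi_*=s^2+\theta<1$ on $O_0$ and that the metric
is Euclidean on $B(\SC,10r_0)$.

For $n\ge1$ choose a closed cube $Q_n\subset\{r_n/2<|v|<r_n\}$. In $Q_n$ we use
translated and rescaled coordinates in which it becomes $[-5,5]^\ell$, and we write
$Q_n(t)=[-t,t]^\ell$. Choose a smooth $\vartheta(v)\in[0,1]$ with zero set
$\{0\}\cup\bigcup_nQ_n(4)$, equal to $1$ for $|v|\ge1$. Let $\zeta_1(v)$ and
$\zeta_2(s)$ be compactly supported cutoff functions, equal to $1$ for $|v|\le1$
and $|s|\le1$. Define
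\[
 \psi_0=1-(1-\psi_*)(1-\vartheta),\qquad
 H(u,v,s)=(g_{\zeta_1(v)\zeta_2(s)}(u),v,s),
\]
extended by $1$ and by the identity outside $\Omega$, and put
$F_0=H\circ\Phi_{\psi_0}$. Note that $\psi_0\ge\max\{\psi_*,\vartheta\}$, and that
$\psi_0=\psi_*$ where $\vartheta=0$. On $\Omega$, the map $F_0$ preserves $v$ and
does not decrease $s$. On $\SC$ it acts as $g$.

For $0<r<r_0$ define the compact \emph{exit set}
\[
 \Sigma^+_r=\{q\in\Omega: v(q)=0,\ d(F_0^{-k}(q),\SC)\le r\text{ for all }k\ge0,\
 d(F_0(q),\SC)\ge r\}.
\]
The \emph{entrance set} $\Sigma^-_r$ is defined in the same way using $F_0^{-1}$.

\begin{lemma}\label{lem:passage}
Let $0<r<r_0$.
\begin{enumerate}
\item If $q\in\Sigma_r^\pm$, then $\pm s(q)\ge0$ and $F_0^{\pm k}(q)\to p_\pm$ as
$k\to\infty$.
\item Let $F$ be a diffeomorphism which preserves each set $\{v\in Q_n\}$ and
equals $F_0$ outside their union. For a $\delta$-pseudo-orbit $(w_k)$ of $F$ with
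$w_0\in\SC$, let $[i,j]$ be the maximal interval, possibly infinite, which
contains $0$ and on which $d(w_k,\SC)\le r$. As $\delta\to0$, uniformly over such
pseudo-orbits,
\[
 i\to-\infty,\qquad j\to\infty,\qquad \sup_{i\le k\le j}|v(w_k)|\to0 .
\]
Moreover, $w_i$ approaches $\Sigma^-_r$ when $i$ is finite, and $w_j$ approaches
$\Sigma^+_r$ when $j$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $\{v=0\}\setminus\SC$ the map $F_0$ strictly increases $s$. So the
$\alpha$-limit set of $q\in\Sigma^+_r$ lies in $\SC$, and $s(q)\ge0$. Since
$q\notin\SC$, we get $s(F_0(q))>0$. The function $\psi_0$ has a positive lower
bound on $\{s\ge s_0\}$ for each $s_0>0$, so the orbit tends to $p_+$. The other
case is symmetric.

(2) The first two limits follow from the invariance of $\SC$. Fix $n$. The shell
$r_n/4\le|v|\le r_n/2$ meets no cube. On it $F$ preserves $v$ and increases $s$ by
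at least some $c>0$. Also $F$ preserves each of the two sides of the shell. To
cross the shell during $[i,j]$, a pseudo-orbit must spend a number of consecutive
steps of order $1/\delta$ in it. Each of these steps increases $s$ by at least
$c/2$. As $|s|\le r$, this is impossible for small $\delta$, which proves the third
limit. The last assertion follows by passing to limit points, because $F=F_0$ on
$\{v=0\}$.
\end{proof}

\subsection{The layers}

We modify $F_0$ in each \emph{layer} $\{v\in Q_n\}$. Fix $n$, and omit it from
most of the notation. Call a map \emph{small} if its $C^n$ norm in the original
coordinates is less than $10^{-n}$. Write the rescaled coordinates of $Q_n$ as
\[
 v=(v^-,e^-,v^+,e^+,e^0,t),\qquad v^\pm,e^0\in\R,\quad e^\pm\in\R^d,\quad
 t\in\R^{\ell-2d-3}.
\]
The coordinates $v^-$ and $v^+$ will record the entrance and exit times of an
orbit. The coordinates $e^-$, $e^+$ and $e^0$ will record the jumps it has to make
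at these times.

All cutoff functions below take values in $[0,1]$. Let $Y$ be the vector field
$(-v^-,-e^-,v^+,e^+,e^0,-t)$ multiplied by a cutoff which equals $1$ on $Q_n(3)$
and is supported in $Q_n(4)$. Let $\varphi(u,s)$ equal $1$ on $O_{n+1}$ and be
supported in $O_n$. Let $\pi(u,v,s)$ be the product of $\varphi$ and a cutoff in
$v$ which equals $1$ on $Q_n(4)$ and is supported in the interior of $Q_n$.

Let $L_n$ be the time-$\tau$ map of $\varphi(u,s)Y(v)$. We take $\tau>0$ so small
that $L_n-\id$ is small and $\lambda=e^{-\tau}\ge2/3$. If $(u,s)\in O_{n+1}$ and
$v\in Q_n(2)$, then $L_n^{\pm1}$ act linearly on $v$. Choose a cutoff $\beta$
supported in $(\lambda,\lambda^{-1})$ with $\beta(1)=1$. Choose a cutoff $o(v)$
which equals $1$ if $\max\{|v^-|,|v^+|\}\le1$, and $0$ if
$\max\{|v^-|,|v^+|\}\ge\lambda^{-1}$. We shall put
\begin{align*}
 P_n(u,v,s)&=\Bigl(u+\pi\cdot\bigl[o(v)E(u)+\eta\beta(v^-)e^-
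   +\eta\beta(v^+)e^+\bigr],\ v,\ s\Bigr),\\
 \psi_n&=\pi\cdot\bigl[-o(v)\gamma(u)\theta(u)+\eta\beta(v^+)(e^0)^2
   +b-(b+a^2)\nu(u,v)\bigr].
\end{align*}
The remaining ingredients are chosen in the following order. Each term of these
formulas is understood to include the factor $\pi$.

\begin{enumerate}[label=\textup{(L\arabic*)}]
\item Choose $\eta>0$ so that the terms containing $\eta$ are small.
\item Choose $0<\eps_n<\frac1{10}\min\{\eta,r_{n+1}\}$ and a cutoff $\gamma$,
equal to $1$ on $B(K,2\eps_n)$ and supported in $B(K,3\eps_n)$, so that the term
containing $\gamma\theta$ is small. This is possible because $\theta$ is flat on
$K$, while the derivatives of $\gamma$ can be bounded by powers of $1/\eps_n$.
\item Choose $E$, $G=(\id+E)\circ g$, a horseshoe $\Lambda\subset B(K,\eps_n)$ and
$\delta_n>0$ such that $\Lambda$ traces all $\delta_n$-pseudo-orbits of $g|_K$
within $\eps_n$. We require that $|E|<\eps_n$ and that the term containing $E$ be
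small.
\item Let $\nu(u,v)=\nu_1(u)\prod_{l=1}^\ell\nu_0(v_l)$. Here $\nu_1$ equals $1$
near $\Lambda$ and is supported in an isolating neighborhood of $\Lambda$ inside
$B(K,2\eps_n)$. The cutoff $\nu_0$ is even, equals $1$ on $[0,1]$, decreases
strictly on $[1,2]$, and vanishes beyond $2$.
\item\label{L5} Choose $0<r<\eps_n$ with $2(\Lip g+1)r<\delta_n$. Then choose
$0<\varrho<r$ as in Lemma~\ref{lem:sink}, with accuracy $r_n$, both for
$(F_0,\Sigma^+_r)$ and for $(F_0^{-1},\Sigma^-_r)$.
\item\label{L6} Choose $0<b<\eta/2$ so that $2b\pi$ and $2b\pi\nu$ are small, and
so that the solution of $\dot s=s^2+b$ with $s(0)=-\varrho$ is negative on
$[0,1]$. We also require that if $\psi_0$ is changed by at most $b$ along an
$s$-line, within $O_n$, then the values of $F_0$ and $F_0^{-1}$ move by less than
$\varrho$. This holds for small $b$ by Gronwall's inequality.
\item\label{L7} The function $\psi^\flat=\psi_0+\pi(b-o\gamma\theta)$ is positive
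on the layer. Indeed, $\psi_0\ge\theta$ where $\pi>0$, and $\pi=1$ at the zeros of
$\psi_0$. It equals $1$ outside a compact set. Choose $0<a<r$ with $a^2<b$ and
$2a<\inf\psi^\flat$.
\end{enumerate}

These choices do not involve the other layers. Let $L$ and $P$ equal $L_n$ and
$P_n$ on the $n$-th layer, and the identity elsewhere. Put
\[
 \psi=\psi_0+\sum_{n\ge1}\psi_n,\qquad F=L\circ P\circ H\circ\Phi_\psi .
\]
By smallness, $\psi$ is smooth, and $L$ and $P$ are smooth diffeomorphisms with
compact support in $\Omega$. Thus $F$ is a smooth diffeomorphism to which
Lemma~\ref{lem:passage} applies. Near $M\setminus\Omega$ it is the time-one map of
$Z$.

\subsection{Structural stability away from the prescribed set}

\begin{lemma}\label{lem:trapped}
An orbit in the $n$-th layer converges to $p_+$ in forward time, or converges to
$p_-$ in backward time, or lies in $\Lambda\times\{0\}\times[-a,a]$, where $0$ is
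the center of $Q_n$. Near this last set, $F$ is the product of $G$, a hyperbolic
linear map, and the time-one map of $\dot s=s^2-a^2$.
\end{lemma}

\begin{proof}
In the layer, $\psi\ge s^2-a^2$ where $\pi>0$, and $\psi=\psi_0>0$ elsewhere. So an
orbit that reaches $s>a$ tends to $p_+$, and one that meets $s<-a$ comes from
$p_-$. Suppose that $|s|\le a$ along the whole orbit. If $\nu(u,v)=0$ at some time,
then $\psi\ge\psi^\flat$ on that $s$-line, and by \ref{L7} the next step increases
$s$ by more than $2a$. Hence $\nu\ne0$ at all times.

It follows that $v$ stays in $Q_n(2)$ and evolves by the hyperbolic linear map, so
$v=0$. Then $P$ moves $u$ by less than $\eps_n$, so $g(u)\in B(K,3\eps_n)$ and
$\pi=1$ there. Thus $u$ follows $G$ inside the isolating neighborhood, and
$u\in\Lambda$. The product form is read off from the definitions.
\end{proof}

\begin{proposition}\label{prop:stable}
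There are smooth diffeomorphisms $F_N\to F$ in $C^\infty$ which satisfy
\eqref{eq:mane} and which equal $F$ outside neighborhoods shrinking to $\SC$.
\end{proposition}

\begin{proof}
Let $\phi_N\ge0$ be smooth and positive on $\SC$, with $C^N$ norm less than $1/N$
and support in $\{(u,s)\in O_N,\ |v|<r_N/2\}$. Define $F_N$ by replacing $\psi$
with
\[
 \psi^N=\psi+\phi_N+\sum_{n>N}2a_n^2\pi_n .
\]
Then $F_N\to F$. The support of $\psi^N-\psi$ shrinks to $\SC$, which consists of
zeros of $\psi Z$. So the set where $F_N\ne F$ also shrinks to $\SC$.

In a layer with $n>N$ we have
$\psi^N\ge\psi_0-\pi o\gamma\theta+a^2\pi>0$. It follows that $\psi^N$ has a
positive lower bound outside the first $N$ layers. Orbits of $\Omega$ outside
these layers therefore tend to $p_+$. In the first $N$ layers, $F_N=F$.

Condition \eqref{eq:mane} is trivial in the basins of $p_+$ and $p_-$. It holds
outside $\Omega$ because $Z$ is Morse--Smale. By Lemma~\ref{lem:trapped}, only the
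sets $\Lambda\times\{0\}\times[-a,a]$ remain. There the $(u,v)$-directions split
hyperbolically. The vector $\partial_s$ lies in $B^+$ if $s<a$, and in $B^-$ if
$s=a$.
\end{proof}

\subsection{Tracing through the prescribed set}

\begin{proposition}\label{prop:trace}
For every $\eps>0$ there is $\delta>0$ such that every $\delta$-pseudo-orbit of
$F$ which meets $B(\SC,\delta)$ is $\eps$-traced.
\end{proposition}

\begin{proof}
After shifting time and moving one point, we may assume that the pseudo-orbit
$(w_k)$ has $w_0\in\SC$. We fix a large $n$ and find a tracing orbit in the $n$-th
layer. Let $[i,j]$ be the interval of Lemma~\ref{lem:passage} for the radius $r$ of
this layer. Suppose first that $i$ and $j$ are finite.

\textbf{Step 1:} \emph{the three parts of the pseudo-orbit.}
For small $\delta$ we have $j-i\ge2$. There are points
$q^\pm=(u^\pm,0,s^\pm)\in\Sigma_r^\pm$ as close as we wish to $w_j$ and $w_i$,
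respectively. Their orbits under $F$ and $F_0$ agree. Lemma~\ref{lem:sink}, applied
to $F^{\pm1}$, gives for small $\delta$
\begin{equation}\label{eq:tails}
 d(w_{j+k},F_0^k(q^+))\le r_n,\qquad d(w_{i-k},F_0^{-k}(q^-))\le r_n
 \qquad(k\ge0).
\end{equation}
On $[i,j]$ the coordinate $v(w_k)$ tends to $0$ with $\delta$, so $(u(w_k))$ is an
arbitrarily accurate pseudo-orbit of $g$. Replace its points by nearest points of
$K$, and extend it by true orbits. By \ref{L5} this gives a
$\delta_n$-pseudo-orbit. Hence there is a $G$-orbit $(\hat u_k)$ in $\Lambda$ with
\[
 |\hat u_k-u(w_k)|\le2\eps_n\qquad(i\le k\le j).
\]

\textbf{Step 2:} \emph{the orbit between times $i$ and $j$.}
We construct an $F$-orbit $(u_k,v_k,s_k)$ with
\[
 u_i=u^-,\qquad u_k=\hat u_k\quad(i<k<j),\qquad u_j=u^+ .
\]
Let $(v_k)_{i\le k\le j}$ be the orbit of the linear map whose contracting
coordinates at time $i$ are
\[
 v^-=1,\qquad e^-=\eta^{-1}(\hat u_{i+1}-G(u^-)),\qquad t=0,
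\]
and whose expanding coordinates at time $j-1$ are
\[
 v^+=1,\qquad e^+=\eta^{-1}(u^+-\hat u_j),\qquad e^0\in[0,1].
\]
We have $|e^\pm|\le4\eps_n/\eta<1$, so $v_k\in Q_n(1)$ and $o(v_k)=1$ for
$i\le k<j$. In this range $\beta(v^-_k)$ equals $1$ for $k=i$ and $0$ otherwise.
Likewise $\beta(v^+_k)$ equals $1$ for $k=j-1$ and $0$ otherwise. All the points
$u_k$, and the points $g(u_k)$ with $k<j$, lie in $B(K,2\eps_n)$. So $(u_k,v_k)$
follows $F$ as long as $|s_k|\le2r$.

Start from $s_i=s^--\varrho\in[-2r,-\varrho]$. At time $i$ the speed $\psi$ lies
between $s^2-a^2$ and $s^2+b$, so $s_{i+1}\in[-2r,0]$ by \ref{L6}. For $i<k<j-1$
the speed is $s^2-a^2$, and the interval $[-2r,0]$ is forward invariant. At time
$j-1$ the speed is $s^2-a^2+\eta(e^0)^2$. For $e^0=0$ this gives $s_j\le0$. For
$e^0=1$ the speed exceeds $\eta/2>4r$ on $[-2r,2r]$, which gives $s_j>2r$. By
continuity we can choose $e^0$ so that $s_j=s^++\varrho\in(0,2r]$.

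\textbf{Step 3:} \emph{the two tails.}
At time $j$ we have $v^+=\lambda^{-1}$ and $|v^-|\le\lambda$. Afterwards $|v^+|$
cannot decrease, $|v^-|$ cannot increase, and $v$ stays in $Q_n(4)$. So for
$k\ge j$ the functions $o$, $\beta(v^\pm)$ and $\vartheta$ vanish. Along this part
of the orbit, $P$ is the identity and $|\psi-\psi_*|\le b$. Let $\tilde w_k$ be the
point with coordinates $u_k$, $s_k$ in the central slice $\{v=0\}$ of $\Omega$. By
\ref{L6}, $(\tilde w_k)_{k\ge j}$ is a $\varrho$-pseudo-orbit of $F_0$, and it
starts within $\varrho$ of $q^+$. By \ref{L5} it stays within $r_n$ of the orbit of
$q^+$.

The past is symmetric. Since $(u_i,s_i)\in O_{n+1}$, at time $i-1$ we have
$v^-=\lambda^{-1}$ and $|v^+|\le\lambda$. So $(\tilde w_k)_{k\le i}$ stays within
$r_n$ of the backward orbit of $q^-$.

Together with \eqref{eq:tails} and Step~2, this gives $d(\tilde w_k,w_k)\le2r_n$
for all $k$. The distance from $\tilde w_k$ to $(u_k,v_k,s_k)$ tends to $0$ as
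$n\to\infty$, uniformly in $k$ and in the pseudo-orbit. Indeed, $u_k$ stays in a
fixed compact set, the cubes $Q_n$ tend to $0$, and both points are near $p_\pm$
when $|s_k|$ is large. For large $n$ the orbit therefore $\eps$-traces $(w_k)$.

If $i=-\infty$, take $v^-=e^-=t=0$ and $s_k=-a$ for $k<j$, and omit the entrance.
If $j=\infty$, take $v^+=e^+=e^0=0$ and omit the exit.
\end{proof}

\subsection{Proofs of the realization theorems}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Property (1) holds because $F=F_0$ on $\SC$. Property (4) follows from
Proposition~\ref{prop:stable} and Theorem~\ref{thm:mane}.

To prove (2), fix $\eps>0$ and let $\delta_0$ be given by
Proposition~\ref{prop:trace}. Choose $N$ so that $F_N=F$ outside
$B(\SC,\delta_0/2)$. Choose $\delta\le\delta_0$ so that the
$\delta$-pseudo-orbits of $F_N$ are traced within $\min\{\eps,\delta_0/3\}$. A
$\delta$-pseudo-orbit of $F$ which meets $B(\SC,\delta_0)$ is $\eps$-traced by the
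choice of $\delta_0$. Any other one is a pseudo-orbit of $F_N$. Its tracing
$F_N$-orbit avoids $B(\SC,\delta_0/2)$, so it is an $F$-orbit.

We turn to (3). Fix $r>0$. By Lemmas~\ref{lem:passage} and~\ref{lem:sink}, a
sufficiently accurate pseudo-orbit which starts in $\SC$ and gets farther than $r$
from $\SC$ eventually stays near $p_+$. So it is not periodic. Hence accurate
periodic pseudo-orbits through $\SC$ stay arbitrarily close to $\SC$. It follows
that a chain class meeting $\SC$ is a chain class of $F|_\SC$. Any other chain
class is a compact chain transitive set on which $F=F_N$, together with their
derivatives, for large $N$. It lies in $\CR(F_N)$, so it is hyperbolic.

Finally, by Lemma~\ref{lem:trapped}, the set $\Lambda\times\{0\}\times\{-a\}$ in
the $n$-th layer is a horseshoe of $F$. It traces every orbit of $\SC$ within
$2r_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}]
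Embed $N$ in $\R^m$ with $m=2n+2$. In this dimension any two embeddings of $N$ are
isotopic. So by the isotopy extension theorem, $f$ extends to a compactly
supported smooth diffeomorphism of $\R^m$ \cite[Chapter 8]{Hi}. The map $g$ in
\eqref{eq:lift} has Jacobian $1$, and $(g,K)$ is horseshoe-traceable by
Theorem~\ref{mainB}. Apply Theorem~\ref{thm:criterion} with $d=4m+2$, for which
$3d+4=24n+34$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainC}]
Repeat the construction with the north--south field $Z$ on $\mathbb S^D$. Now $t$
has at least one coordinate $t_1$. We make one change: in every layer, the
$t_1$-component of $Y$ is set to zero. Then $t_1$ is constant along the orbits of a
layer. The proof of Proposition~\ref{prop:trace} uses only orbits with $t=0$, so it
still applies. Since $f|_K$ is chain recurrent, $\SC\subset\Sh(F)\cap\CR(F)$.

Let $w\ne p_\pm$ be chain recurrent. It lies in neither basin, so its orbit is in
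$\Omega$ and has bounded $s$. Outside the layers, $s$ strictly increases except on
$\SC$. So if $w$ is in no layer, both its limit sets lie in $\SC$, and $w\in\SC$.
If $w$ is in a layer, the proof of Lemma~\ref{lem:trapped} shows that
$u\in\Lambda$, $|s|\le a$, $|t_1|<2$, and that the other coordinates of $v$ vanish.
On this set $F$ is the product of $G$ and the time-one map of
\[
 \dot t_1=0,\qquad \dot s=s^2+b-(b+a^2)\nu_0(t_1).
\]
The zeros of this planar field form a closed curve $\Gamma$, on which $t_1$ takes
all values in $[-1,1]$. The orbit of $w$ converges to $\Lambda\times\Gamma$. An
arbitrarily accurate pseudo-orbit through $w$ can jump onto this set and then
travel around $\Gamma$. It cannot be traced closely, since $t_1$ is constant on
true orbits. So $w\notin\Sh(F)$.

The $\omega$-limit set of $w$ contains a point of $\Lambda\times\Gamma$ whose
coordinate $u$ is recurrent. The chain class of $w$ then contains
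$\{G^k(u)\}\times\Gamma$ for all $k$. It therefore contains pseudo-orbits of the
same kind, and it has no intrinsic shadowing.

Finally, for $u\in\Lambda$ the orbit of $(u,0,-2a)$ in a layer runs from $p_-$ to
$\Lambda\times\Gamma$. The orbit of $(u,0,2a)$ runs from $\Lambda\times\Gamma$ to
$p_+$. The same argument shows that $p_\pm\notin\Sh(F)$.
\end{proof}

\subsection{Chain classes and invariant measures}

\begin{corollary}\label{cor:classes}
For a homeomorphism of a nonempty compact metric space, the following are
equivalent:
\begin{enumerate}
\item it is conjugate to a chain class of a smooth diffeomorphism with the
shadowing property on a closed manifold;
\item it is chain transitive, and it is conjugate to a subsystem of a smooth
diffeomorphism of a closed manifold.
\end{enumerate}
\end{corollary}

\begin{proof}
Chain classes are chain transitive. The converse is Theorem~\ref{mainA}.
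\end{proof}

For example, Herman's minimal diffeomorphism of positive entropy \cite{Her} is a
chain class of a smooth diffeomorphism with shadowing. Every non-atomic ergodic
automorphism of finite entropy has a strictly ergodic subshift as a model
\cite{Kr}, and subshifts embed in horseshoes of $\mathbb S^2$. So each such
automorphism is carried by a strictly ergodic chain class of a smooth
diffeomorphism with shadowing.

The next statement complements the approximation results of \cite[Theorems B and
C]{OR}. The approximating measures now lie on uniformly hyperbolic sets.

\begin{corollary}\label{cor:measures}
Let $F$ be the diffeomorphism constructed for Theorem~\ref{mainA}. For every
ergodic measure $\mu$ on $\iota(K)$ there are ergodic measures $\mu_n$, supported
on horseshoes of $F$, such that $\mu_n\to\mu$ in the weak${}^*$ topology and
$h_{\mu_n}(F)\to h_\mu(F)$.
\end{corollary}

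\begin{proof}
Let $\Lambda_n$ be a horseshoe which traces all orbits of $\SC=\iota(K)$ within
$1/n$. The set
\[
 \{(w,w')\in\SC\times\Lambda_n: d(F^k(w),F^k(w'))\le1/n\text{ for all }k\in\Z\}
\]
is compact and invariant, and it projects onto $\SC$. Lift $\mu$ to an ergodic
measure on it, and let $\mu_n$ be the second marginal. Then $\mu_n\to\mu$.

Let $\mathcal P$ be a finite partition of $M$ whose boundary has $\mu$-measure
zero. The probability that $w$ and $w'$ lie in different atoms tends to $0$. So
does the conditional entropy of the atom of $w$ given the atom of $w'$. Hence
$h_\mu(F,\mathcal P)\le\liminf h_{\mu_n}(F,\mathcal P)$, and therefore
$h_\mu(F)\le\liminf h_{\mu_n}(F)$. The opposite bound is the upper semicontinuity
of entropy for smooth maps \cite{Ne}.
\end{proof}

\section{Open problems}

The construction leaves the following questions open.

\begin{problem}[Codimension]
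We made no attempt to optimize the bound $24n+34$. What is the smallest ambient
dimension in which every smooth diffeomorphism of a closed $n$-manifold extends to
a smooth diffeomorphism with shadowing?
\end{problem}

\begin{problem}[Mixing extensions]
Our maps have sinks and infinitely many chain classes when $K$ is nonempty. Is
every smooth diffeomorphism a subsystem of a topologically mixing smooth
diffeomorphism with shadowing?
\end{problem}

\begin{problem}[Analytic realization]
Part~II relies on flat functions. Which real-analytic diffeomorphisms extend to
real-analytic diffeomorphisms with shadowing?
\end{problem}

\end{document}
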